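\documentclass[12pt]{amsart}
\usepackage[a4paper, left=26mm, right=26mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform tubular neighborhoods]{Uniform tubular neighborhoods of rigid analytic varieties via a scaling homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

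\begin{abstract}
We give a short proof of a theorem of K.~Ito:
for an algebraizable closed immersion of rigid analytic varieties,
all tubular neighborhoods below a certain radius have the same \'etale cohomology
with $\Z/n\Z$-coefficients as the subvariety,
and one radius works for every $n$ invertible in the residue field.
After an alteration the equations of the subvariety are locally monomials.
Scaling the coordinates then contracts the subvariety and its tubular neighborhoods onto the same space,
and cohomological descent finishes the proof.
Nearby cycles and coverings of annuli are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Section:Introduction}

We fix a complete, algebraically closed field $K$ with a non-trivial non-archimedean absolute value,
and write $\O$ for its valuation ring.
The characteristic of $K$ is arbitrary.
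Throughout, radii such as $\epsilon$ and $\delta$ belong to $|K^\times|$,
the letter $n$ denotes a positive integer invertible in $\O$, and $\Lambda:=\Z/n\Z$.

\subsection{The main result}\label{Subsection:main}

Consider a separated $\O$-scheme $\mathcal X$ of finite type and a closed subscheme $\mathcal Z \subset \mathcal X$
whose ideal is of finite type.
Let
\[
Z:=(\widehat{\mathcal Z})^{\rig} \subset X:=(\widehat{\mathcal X})^{\rig}
\]
be the generic fibers of their formal completions, regarded as adic spaces.
Choose a finite affine open covering $\{\mathcal U_\alpha\}$ of $\mathcal X$
and finitely many generators $g_{\alpha j}$ of the ideal of $\mathcal Z$ on each $\mathcal U_\alpha$.
Put $U_\alpha:=(\widehat{\mathcal U}_\alpha)^{\rig}$.
The \textit{tubular neighborhoods} $T(\epsilon), S(\epsilon) \subset X$ are given by
\begin{align*}
T(\epsilon)\cap U_\alpha&=\{x\in U_\alpha \mid |g_{\alpha j}(x)|\leq\epsilon \text{ for all } j\},\\
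S(\epsilon)\cap U_\alpha&=\{x\in U_\alpha \mid |g_{\alpha j}(x)|<\epsilon \text{ for all } j\}.
\end{align*}
They do not depend on the choices, because sections of $\O_{\mathcal X}$ have absolute value at most $1$.
The set $T(\epsilon)$ is open and quasi-compact, and $S(\epsilon)$ is closed.
By the maximum modulus principle, the interior of $S(\epsilon)$ is
\begin{equation}\label{equation:interior}
S(\epsilon)^\circ=\bigcup_{\epsilon'<\epsilon}T(\epsilon').
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{Ito \cite[Theorem 4.9]{Ito}}]\label{Theorem:main}
There is a radius $\epsilon_0$ such that all three restriction maps
\[
H^q(T(\epsilon),\Lambda)\to H^q(S(\epsilon),\Lambda)\to H^q(S(\epsilon)^\circ,\Lambda)\to H^q(Z,\Lambda)
\]
are bijective for all $\epsilon\leq\epsilon_0$, all $n$, and all $q$.
\end{thm}

We also obtain its companion for cohomology with compact support.

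\begin{thm}[{Ito \cite[Theorem 4.8]{Ito}}]\label{Theorem:compact}
There is a radius $\epsilon_0$ such that the natural maps
\begin{enumerate}
\item $H^q_c(S(\epsilon),\Lambda)\to H^q_c(Z,\Lambda)$,
\item $H^q_c(T(\epsilon),\Lambda)\to H^q_c(T(\epsilon_0),\Lambda)$,
\item $H^q_c(X\setminus S(\epsilon),\Lambda)\to H^q_c(X\setminus Z,\Lambda)$
\end{enumerate}
are bijective for all $\epsilon\leq\epsilon_0$, all $n$, and all $q$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{Ito}, the closed subscheme $\mathcal Z$ is arbitrary,
and the assertion is that some quasi-compact open neighborhood of $Z$ has the cohomology of $Z$ for all $n$.
This follows from Theorem \ref{Theorem:main}.
Indeed, the ideal of $\mathcal Z$ is the filtered union of its quasi-coherent subideals of finite type
\cite[Tag 01PG]{Stacks}.
Since $\mathcal X_K$ is Noetherian, one of these defines $\mathcal Z_K$, and hence gives the same $Z$.
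\end{rem}

\subsection{Contracting tubular neighborhoods}

For a fixed $n$ and $K$ of characteristic zero, both theorems are due to Huber,
who does not assume algebraizability; see \cite[Theorem 3.6]{Huber98b} and \cite[Theorem 2.5]{Huber98a}.
Huber and Ito map $X$ to a disc by an equation of $Z$ and study the higher direct images on a small punctured disc.
To control these sheaves for all $n$ at once,
Ito proves a uniform version of Orgogozo's theorem on nearby cycles over general bases,
and combines it with Huber's constructibility theorem
and the work of L\"utkebohmert and Ramero on coverings of annuli.
H.~Kato \cite{Kato} applies nearby cycles to families.
Binda, Kato, and Vezzani \cite{BKV} give a motivic proof of the independence of $n$
when $Z$ is a fiber of a smooth morphism of smooth varieties.

We do not map $X$ to a disc.
In particular, we neither use nor reprove Ito's intermediate results on direct images and nearby cycles.

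\textit{Outline of the proof of Theorem \ref{Theorem:main}.}
\begin{itemize}
\item After an alteration of the variety $\mathcal X_K$,
the space is locally a product $D\times\B(\delta)^r$ of an affinoid and a polydisc,
on which each non-zero equation satisfies $|g(y,t)|=|u(y)|\,|t_1^{a_1}\cdots t_r^{a_r}|$ for a unit $u$.
\item The homotopy $(y,t)\mapsto(y,st)$, $|s|\leq1$, does not increase $|g|$.
It therefore retracts $Z$ and each tubular neighborhood onto their intersections with $D\times\{0\}$.
For small $\epsilon$, these intersections are equal.
\item Cohomological descent gives the general case.
Only finitely many charts are needed, and they are chosen without reference to $n$.
\end{itemize}

The individual tools are not new.
The product decomposition is Kiehl's \cite[Theorem 1.18]{Kiehl},
and we prove it by a fiber product construction familiar from the purity theorem of Morel and Voevodsky \cite{MV}.
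Gro{\ss}e-Kl\"onne \cite{GK} uses resolution of singularities and product decompositions of tubes for de Rham cohomology.
Ayoub, Ivorra, and Sebag \cite{AIS} study tubes in semi-stable formal schemes up to homotopies parametrized by the disc.
The induction on the degree by descent along alterations is standard, and it is also used in \cite[Section 7.2]{Ito}.

\subsection{The organization of this paper}

Section \ref{Section:descent} collects the general facts on \'etale cohomology that we need.
Section \ref{Section:local} treats monomial equations,
and Section \ref{Section:proofs} deduces the two theorems.
Appendix \ref{Appendix}, which is not needed for them,
removes the algebraizability assumption from Theorem \ref{Theorem:main}.

\section{\'Etale cohomology and cohomological descent}\label{Section:descent}

Apart from the spaces $\Spa(C,C^+)$ below and base changes to them,
all adic spaces are separated and locally of finite type over $\Spa(K,\O)$.
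We write $\B(\delta)$ for the affinoid disc of radius $\delta$, put $\B:=\B(1)$,
and write $\A^d$ for the analytic affine space.
The analytification of a $K$-scheme $Y$ of finite type is $Y^{\ad}$.
The space $X$ is a quasi-compact open subspace of $\mathcal X_K^{\ad}$,
with equality if $\mathcal X$ is proper \cite[Proposition 1.9.6]{Huber96}.

The cohomology of a locally closed subset $A$ of an adic space $V$
means the \'etale cohomology of the pseudo-adic space $(V,A)$.
It is unchanged when $V$ is replaced by an open neighborhood of $A$,
and it is the usual cohomology when $A$ is an open or closed adic subspace \cite[Section 2.3]{Huber96}.
We write $\Lambda_A$ for the constant sheaf on $A$ extended by zero to $V$,
and $A_M$ for the inverse image of $A$ under a morphism $M\to V$.
Pull-backs of a sheaf are usually denoted by the same symbol.

\subsection{Results from Huber's book}

Below, $C$ is a complete algebraically closed non-archimedean extension of $K$,
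and $C^+\subset C$ is an open and bounded valuation subring containing $\O$.
Every point of $\Spa(C,C^+)$ specializes to its unique closed point.

\begin{thm}[Huber]\label{Theorem:Huber}
Let $V$ be an adic space.
\begin{enumerate}
\item The strict localization $V(\xi)$ at a geometric point $\xi$ has the form $\Spa(C,C^+)$.
For a quasi-compact morphism $\pi\colon M\to V$ and a sheaf $\F$ of $\Lambda$-modules on $M$, we have
$(R^q\pi_*\F)_\xi=H^q(M\times_VV(\xi),\F)$.
\item Suppose that $V$ is the union of an increasing sequence of quasi-compact open subsets.
Then $H^q(V,\F)=0$ for every sheaf $\F$ of $\Lambda$-modules, once $q$ exceeds a bound depending only on $\dim V$.
\item Let $p\colon V\times\B\to V$ be the projection.
Then $\F\to Rp_*p^*\F$ is an isomorphism for every sheaf $\F$ of $\Lambda$-modules on $V$.
\end{enumerate}
\end{thm}

\begin{proof}
All references are to \cite{Huber96}.
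For (1), see Propositions 2.5.13 and 2.6.1.
For (2), see Corollary 2.8.3 and Lemma 3.9.2.
Assertion (3) is the acyclicity of the disc; compare Example 0.1.1.
It is the duality theorem (Theorem 7.5.3) for $p$,
since the trace $Rp_!\Lambda(1)[2]\to\Lambda$ is an isomorphism by base change from $\Spa(K,\O)$ (Theorem 5.4.6).
\end{proof}

Let $A\subset V$ be locally closed.
Applying (3) to $\Lambda_A$ on an open subset in which $A$ is closed, we obtain
\begin{equation}\label{equation:homotopy}
p^*\colon H^q(A,\Lambda)\overset{\cong}{\to}H^q(p^{-1}(A),\Lambda).
\end{equation}

\subsection{Cohomological descent}

\begin{defn}
A quasi-compact morphism $M\to V$ is a \textit{covering}
if every morphism $\Spa(C,C^+)\to V$ over $K$ lifts to $M$.
\end{defn}

\begin{ex}\label{Example:coverings}
Coverings are stable under composition and base change. We use two kinds.
\begin{enumerate}
\item If $V$ is the union of finitely many quasi-compact open subsets $V_i$, then $\coprod_iV_i\to V$ is a covering.
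Indeed, $\Spa(C,C^+)$ maps into any $V_i$ that contains the image of its closed point.
\item If $Y'\to Y$ is a proper surjection of separated $K$-schemes of finite type,
then $Y'^{\ad}\to Y^{\ad}$ is a covering.
Indeed, it is proper, morphisms $\Spa(C,C^+)\to Y^{\ad}$ correspond to elements of $Y(C)$,
and $Y'(C)\to Y(C)$ is surjective.
\end{enumerate}
\end{ex}

\begin{lem}\label{Lemma:descent}
Let $M\to V$ be a covering, and let $\pi_k\colon M_k\to V$ be its $(k+1)$-fold fiber power.
For a locally closed subset $A\subset V$ and a sheaf $\F$ of $\Lambda$-modules on $A$,
there is a first quadrant spectral sequence
\[
E_1^{k,q}=H^q(A_{M_k},\F)\Rightarrow H^{k+q}(A,\F).
\]
\end{lem}

\begin{proof}
Shrink $V$ so that $A$ is closed, and extend $\F$ by zero. This reduces us to $A=V$.
By the spectral sequence of the simplicial space $M_\bullet$ \cite[Section 5.2]{Deligne},
we have to show that $\F\to R\pi_{\bullet*}\pi_\bullet^*\F$ is an isomorphism.
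By Theorem \ref{Theorem:Huber} (1), the stalk of the target at $\xi$ is computed by a spectral sequence
whose $E_1$-page has $q$-th row $H^q(M_\bullet\times_VV(\xi),\F)$.
The morphism $M\times_VV(\xi)\to V(\xi)$ has a section.
The resulting extra degeneracy makes this row a resolution of $H^q(V(\xi),\F)$,
which is $\F_\xi$ for $q=0$ and zero for $q>0$.
\end{proof}

\section{Tubular neighborhoods in the monomial case}\label{Section:local}

This section contains the local computation on which both theorems rest.

\subsection{A product decomposition}

Given functions $t_1,\dots,t_r$ on an adic space $U$,
we write $U(\delta)$ for the open subspace where all $|t_i|\leq\delta$,
and $U(0)$ for the closed subspace $t_1=\dots=t_r=0$.

\begin{lem}\label{Lemma:compactness}
Suppose that $U$ is quasi-compact.
A closed or constructible subset $E\subset U$ disjoint from $U(0)$ is disjoint from $U(\delta)$ for small $\delta$.
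\end{lem}

\begin{proof}
The nested sets $E\cap U(\delta)$ have empty intersection.
They are closed in the constructible topology of the spectral space $U$, which is compact.
\end{proof}

\begin{lem}[Kiehl]\label{Lemma:product}
Let $(t_1,\dots,t_d)\colon U\to\A^d$ be \'etale, with $U$ affinoid.
Let $r\leq d$, and form $U(\delta)$ and $D:=U(0)$ with respect to $t_1,\dots,t_r$.
For small $\delta$, there is an isomorphism
\[
U(\delta)\cong D\times\B(\delta)^r
\]
under which $t_1,\dots,t_r$ are the coordinates of the polydisc and the inclusion of $D$ is the zero section.
\end{lem}

\begin{proof}
Put $U':=D\times\B^r$.
The coordinates of $\B^r$ and the functions $t_{r+1},\dots,t_d$ on $D$ define an \'etale morphism $U'\to\A^d$.
Let $P:=U\times_{\A^d}U'$.
The diagonal of $P(0)=D\times_{\A^{d-r}}D$ is open and quasi-compact,
so it equals $V(0)$ for some quasi-compact open subset $V\subset P$.
The projections $V\to U$ and $V\to U'$ are \'etale, and both identify $V(0)$ with $D$.

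The complement of the image of $V$ in $U$ is closed, as is the complement of the diagonal in $V\times_UV$.
Neither meets the locus $t_1=\dots=t_r=0$.
By Lemma \ref{Lemma:compactness}, for small $\delta$ the morphism $V(\delta)\to U(\delta)$
is a surjective \'etale monomorphism, hence an isomorphism.
The same argument gives $V(\delta)\cong U'(\delta)=D\times\B(\delta)^r$.
\end{proof}

\subsection{The scaling homotopy}\label{Subsection:homotopy}

We fix a closed constructible subset $W\subset X$.
For Theorem \ref{Theorem:main} one may take $W=X$;
the general case serves for Theorem \ref{Theorem:compact}.
By a \textit{tube of radius $\epsilon$} we mean any of the three sets
\[
T(\epsilon)\cap W,\qquad S(\epsilon)\cap W,\qquad S(\epsilon)^\circ\cap W.
\]
For a quasi-compact adic space $V$ over $X$ and $m\in\Z\cup\{\infty\}$, we consider the following statement.
\begin{quote}
$\mathbf P(V,m)$: There is a radius $\epsilon_0$ such that $H^q(N_V,\Lambda_{X\setminus Z})=0$
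for all tubes $N$ of radius at most $\epsilon_0$, all $n$, and all $q\leq m$.
\end{quote}
In view of the exact sequence $0\to\Lambda_{X\setminus Z}\to\Lambda\to\Lambda_Z\to0$,
the vanishing in $\mathbf P(V,\infty)$ says that
$H^q(N_V,\Lambda)\to H^q((Z\cap W)_V,\Lambda)$ is bijective for all $q$.

\begin{defn}
A point $x$ of an adic space over $X$ is \textit{monomial} if it has an affinoid open neighborhood $U$,
mapping into some $U_\alpha$, with an \'etale morphism $(t_1,\dots,t_d)\colon U\to\A^d$
such that, for this $\alpha$, each $g_{\alpha j}$ is on $U$ either zero or a unit times a monomial in the $t_i$.
\end{defn}

\begin{prop}\label{Proposition:local}
Every monomial point $x$ has an affinoid open neighborhood $M$ for which $\mathbf P(M,\infty)$ holds.
\end{prop}

\begin{proof}
\textit{Step 1.} We choose $M$.

Number the coordinates so that $t_1,\dots,t_r$ are those vanishing at $x$,
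and shrink $U$ so that the others are units.
Discard the $g_{\alpha j}$ that are zero on $U$, and write the remaining ones as
\[
g_j=u_j\,t_1^{a_{j1}}\cdots t_r^{a_{jr}},\qquad u_j\in\O_U(U)^\times.
\]
Take $M:=U(\delta)=D\times\B(\delta)^r$ as in Lemma \ref{Lemma:product}; it contains $x$ because $x\in D$.
Let $\rho\colon M\to D$ be the projection and $\iota\colon D\to M$ the zero section.
After decreasing $\delta$, we have
\begin{equation}\label{equation:constant}
|u_j|=|\rho^*\iota^*u_j|\ \text{ on $M$ for all $j$},\qquad W_M=\rho^{-1}(W_D).
\end{equation}
Indeed, the locus where one of the first equalities fails, and the symmetric difference of $W_M$ and $\rho^{-1}(W_D)$,
are constructible and disjoint from $D$. So Lemma \ref{Lemma:compactness} applies.

\textit{Step 2.} Let $A$ be either $Z\cap W$ or a tube of any radius. We claim that
\[
\iota^*\colon H^q(A_M,\Lambda)\to H^q(A_D,\Lambda)
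\]
is bijective for all $n$ and $q$.

Let $p\colon M\times\B\to M$ be the projection, and define
\[
h\colon M\times\B\to M,\qquad (y,t_1,\dots,t_r,s)\mapsto(y,st_1,\dots,st_r).
\]
Since $\rho h=\rho p$, we get $h^{-1}(W_M)=p^{-1}(W_M)$ and $|h^*u_j|=|p^*u_j|$ from \eqref{equation:constant}.
Hence
\[
|h^*g_j|=|s|^{a_{j1}+\dots+a_{jr}}\,|p^*g_j|\leq|p^*g_j|
\]
at every point of $M\times\B$, whatever its rank.
It follows that $h$ maps $p^{-1}(A_M)$ into $A_M$; for $A=S(\epsilon)^\circ\cap W$ we use \eqref{equation:interior}.
By \eqref{equation:homotopy}, the sections $s=0$ and $s=1$ of $p^{-1}(A_M)\to A_M$ induce the same map on cohomology.
Their composites with $h$ are $\iota\rho$ and $\id$, respectively.
Thus $\rho$ maps $A_M$ into $A_D$, and $\rho^*\iota^*=\id$.
As $\rho\iota=\id$, the claim follows.

\textit{Step 3.} We choose $\epsilon_0$.

On $D$, each $g_j$ is zero or a unit.
If all of them are zero, then $N_D=W_D=(Z\cap W)_D$ for every tube $N$, and any $\epsilon_0$ will do.
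If some $g_j$ is a unit, its inverse is bounded on the affinoid $D$, and we choose $\epsilon_0$ with $|g_j|>\epsilon_0$ on $D$.
Then $N_D=\emptyset=(Z\cap W)_D$ for every tube $N$ of radius at most $\epsilon_0$.
In both cases, Step 2 shows that the second map and the composite in
\[
H^q(N_M,\Lambda)\to H^q((Z\cap W)_M,\Lambda)\to H^q((Z\cap W)_D,\Lambda)=H^q(N_D,\Lambda)
\]
are bijective. Therefore so is the first map.
Neither $M$ nor $\epsilon_0$ depends on $n$.
\end{proof}

\section{Proofs of Theorem \ref{Theorem:main} and Theorem \ref{Theorem:compact}}\label{Section:proofs}

\subsection{Reduction to the monomial case}

We need alterations only for varieties over the field $K$.

\begin{thm}[{de Jong \cite[Theorem 4.1]{deJong}}]\label{Theorem:deJong}
Let $Y$ be an integral separated $K$-scheme of finite type and $E\subsetneq Y$ a closed subset.
There is a proper surjection $Y'\to Y$, with $Y'$ integral and smooth over $K$,
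such that the inverse image of $E$ is contained in a strict normal crossings divisor.
\end{thm}

We call an adic space $V$ over $X$ \textit{algebraic} if it is a quasi-compact open subspace of $Y^{\ad}$
for a separated $\mathcal X_K$-scheme $Y$ of finite type,
with $V\to X$ induced by $Y\to\mathcal X_K$.
For example, $X$ is algebraic.

\begin{lem}\label{Lemma:covering}
Every algebraic $V$ has a covering $M\to V$ such that $\mathbf P(M,\infty)$ holds
and all the fiber powers $M_k$ are algebraic.
\end{lem}

\begin{proof}
Let $V\subset Y^{\ad}$ be as above.
On each reduced irreducible component of $Y$, let $E$ be the closure of the union of the zero loci
of those $g_{\alpha j}$ that do not vanish identically on the inverse image of $\mathcal U_\alpha$.
Apply Theorem \ref{Theorem:deJong} to each component, and let $Y'\to Y$ be the disjoint union of the results.

Let $y\in Y'$ be a closed point above $\mathcal U_\alpha$.
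There is a regular system of parameters $t_1,\dots,t_d$ at $y$ such that, near $y$,
each non-zero $g_{\alpha j}$ is invertible outside $t_1\cdots t_d=0$.
Since $\O_{Y',y}$ is factorial, such a $g_{\alpha j}$ is a unit times a monomial.
Since $K$ is algebraically closed, $(t_1,\dots,t_d)$ is \'etale at $y$.
Both properties hold on a Zariski neighborhood of $y$,
and these neighborhoods cover the inverse image of $\mathcal U_\alpha$.
Hence all points of the inverse image $V'\subset Y'^{\ad}$ of $V$ are monomial.

As $V'$ is quasi-compact, finitely many of the neighborhoods given by Proposition \ref{Proposition:local} cover it.
Let $M$ be their disjoint union.
Then $\mathbf P(M,\infty)$ holds, and $M\to V$ is a covering by Example \ref{Example:coverings}.
Finally, $M$ is open in $Y''^{\ad}$, where $Y''$ is a finite disjoint union of copies of $Y'$.
So $M_k$ is a quasi-compact open subspace of $(Y''\times_Y\dots\times_YY'')^{\ad}$.
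\end{proof}

\begin{prop}\label{Proposition:global}
The statement $\mathbf P(V,\infty)$ holds for every algebraic $V$.
\end{prop}

\begin{proof}
We prove $\mathbf P(V,m)$ for all algebraic $V$ simultaneously, by induction on the integer $m$.
It is trivial for $m<0$.
Let $m\geq0$, and choose $M=M_0\to V$ as in Lemma \ref{Lemma:covering}.
For every tube $N$, Lemma \ref{Lemma:descent} gives
\[
E_1^{k,q}=H^q(N_{M_k},\Lambda_{X\setminus Z})\Rightarrow H^{k+q}(N_V,\Lambda_{X\setminus Z}).
\]
We know $\mathbf P(M_0,\infty)$, and by induction we know $\mathbf P(M_k,m-1)$ for $1\leq k\leq m$.
Let $\epsilon_0$ be the least of the $m+1$ radii in these statements.
If $N$ has radius at most $\epsilon_0$, then $E_1^{k,q}=0$ for $k+q\leq m$ and all $n$.
This proves $\mathbf P(V,m)$.

Each $N_V$ is closed in $T(\epsilon)_V$ or in $(S(\epsilon)^\circ)_V$.
By \eqref{equation:interior} and Theorem \ref{Theorem:Huber} (2),
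its cohomology vanishes above a degree $m$ depending only on $\dim V$.
For this $m$, the statement $\mathbf P(V,m)$ implies $\mathbf P(V,\infty)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Theorem:main}]
Apply Proposition \ref{Proposition:global} with $V=W=X$.
For $\epsilon\leq\epsilon_0$ and all $n$, restriction to $Z$ is bijective on the cohomology of each of
$T(\epsilon)$, $S(\epsilon)$, and $S(\epsilon)^\circ$.
Hence the restriction maps between them are bijective as well.
\end{proof}

\subsection{Cohomology with compact support}

Here we use one more result from Huber's book, namely Poincar\'e duality \cite[Section 7.5]{Huber96}:
for a smooth quasi-compact adic space $V$ of pure dimension $d$, there are isomorphisms
\begin{equation}\label{equation:duality}
H^{2d-q}(V,\Lambda(d))\cong\Hom_\Lambda(H^q_c(V,\Lambda),\Lambda),
\end{equation}
natural for open immersions. Note that $\Lambda(d)\cong\Lambda$ over $K$.

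\begin{proof}[\bf Proof of Theorem \ref{Theorem:compact}]
By Nagata's theorem, $\mathcal X$ is open in a proper $\O$-scheme $\mathcal X'$,
and the ideal of $\mathcal Z$ extends to an ideal of finite type on $\mathcal X'$ \cite[Tags 0F41 and 01PF]{Stacks}.
Let $Z'\subset S'(\epsilon)\subset X'$ be the resulting objects.
The space $X'$ is proper, so $H^q_c(A,\Lambda)=H^q(X',\Lambda_A)$ for each set $A$ in the theorem.
The maps (1) and (3) are induced by the exact sequences
\[
0\to\Lambda_{S(\epsilon)\setminus Z}\to\Lambda_{S(\epsilon)}\to\Lambda_Z\to0,\qquad
0\to\Lambda_{X\setminus S(\epsilon)}\to\Lambda_{X\setminus Z}\to\Lambda_{S(\epsilon)\setminus Z}\to0,
\]
and (2) is induced by an injection with cokernel $\Lambda_{T(\epsilon_0)\setminus T(\epsilon)}$.
It is therefore enough to find $\epsilon_0$ such that
$\Lambda_{S(\epsilon)\setminus Z}$ and $\Lambda_{T(\epsilon')\setminus T(\epsilon)}$
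have no cohomology on $X'$ for all $\epsilon\leq\epsilon'\leq\epsilon_0$ and all $n$.

\textit{Step 1.} For the first sheaf, consider the exact sequence
\[
0\to\Lambda_{S(\epsilon)\setminus Z}\to\Lambda_{S'(\epsilon)\setminus Z'}\to
\Lambda_{(S'(\epsilon)\setminus Z')\setminus X}\to0.
\]
The last two terms have cohomology $H^q(S'(\epsilon)\cap W,\Lambda_{X'\setminus Z'})$,
with $W=X'$ and $W=X'\setminus X$, respectively.
Proposition \ref{Proposition:global}, applied to $\mathcal X'$, $V=X'$, and these two sets $W$, gives the required vanishing.

\textit{Step 2.} For the second sheaf, we prove the following for all proper $\mathcal X'_K$-schemes $Y$ and all integers $m$.
\begin{quote}
$\mathbf P_c(Y,m)$: There is a radius $\epsilon_0$ such that $H^q(Y^{\ad},\Lambda_{T(\epsilon')\setminus T(\epsilon)})=0$
for all $\epsilon\leq\epsilon'\leq\epsilon_0$, all $n$, and all $q\leq m$.
\end{quote}

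First let $Y$ be smooth over $K$; we may assume that it is connected.
The inverse image $V\subset Y^{\ad}$ of $X$ is algebraic.
Take $\epsilon_0$ from Proposition \ref{Proposition:global} for this $V$ and $W=X$.
Then $H^q(T(\epsilon')_V,\Lambda)\to H^q(T(\epsilon)_V,\Lambda)$ is bijective for all $q$,
as both sides restrict isomorphically to $Z_V$.
The functor $\Hom_\Lambda(-,\Lambda)$ is exact and faithful.
So \eqref{equation:duality} shows that $H^q_c(T(\epsilon)_V,\Lambda)\to H^q_c(T(\epsilon')_V,\Lambda)$ is bijective for all $q$.
Since $Y^{\ad}$ is proper, this gives $\mathbf P_c(Y,m)$ for all $m$.

For general $Y$ we use induction on $m$, the case $m<0$ being trivial.
By Theorem \ref{Theorem:deJong}, there is a proper surjection $Y_0\to Y$ with $Y_0$ smooth.
Let $Y_k$ be its fiber powers.
By Lemma \ref{Lemma:descent}, the statements $\mathbf P_c(Y_0,m)$ and $\mathbf P_c(Y_k,m-1)$ for $1\leq k\leq m$
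imply $\mathbf P_c(Y,m)$.

It remains to take $Y=\mathcal X'_K$ and $m$ beyond the bound in Theorem \ref{Theorem:Huber} (2).
\end{proof}

\appendix

\section{Non-algebraizable spaces}\label{Appendix}

In the proof of Theorem \ref{Theorem:main}, the scheme $\mathcal X$ was needed only for Lemma \ref{Lemma:covering}.
One can dispense with it by using Gabber's local uniformization,
as Berkovich does for finiteness theorems in \cite{Berkovich}.
This answers the question posed in \cite[Section 1.1]{Ito} without the algebraizability assumption made there.

\begin{thm}[Gabber]\label{Theorem:Gabber}
Let $R$ be an excellent domain and $E\subsetneq\Spec R$ a closed subset.
There are finitely many regular affine $R$-schemes $Y_i$ of finite type,
on each of which the inverse image of $E$ is the support of a strict normal crossings divisor,
and a proper surjection $Y'\to\Spec R$ which, Zariski locally on $Y'$, factors through some $Y_i$.
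\end{thm}

\begin{proof}
Combine \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO} with \cite[Expos\'e II, Th\'eor\`eme 3.2.1]{ILO}.
\end{proof}

\begin{thm}
Let $Z\subset X$ be the generic fiber of a finitely presented closed immersion
of separated formal schemes of finite type over $\Spf\O$.
Define $T(\epsilon)$ and $S(\epsilon)$ by local equations as in Section \ref{Subsection:main}.
Then the conclusion of Theorem \ref{Theorem:main} holds.
\end{thm}

\begin{proof}
Section \ref{Section:local} applies without change.
We show that every quasi-compact $V$ over $X$ has a covering $M\to V$ satisfying $\mathbf P(M,\infty)$.
The induction of Proposition \ref{Proposition:global}, now run over all such $V$, then proves the theorem.

Passing to a finite affinoid open covering and then to reduced irreducible components,
we may assume that $V=\Spa(R,R^\circ)$ for a domain $R$ and that $V$ maps into some $U_\alpha$.
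Affinoid algebras are excellent; see \cite[Section 1.1]{Conrad}.
Apply Theorem \ref{Theorem:Gabber} to the zero locus of the product of the non-zero $g_{\alpha j}\in R$,
and let $Y_i^{\ad}$ and $Y'^{\ad}$ be the analytifications relative to $V$.

Every point $x\in Y_i^{\ad}$ is monomial.
To see this, take an affinoid neighborhood $U=\Spa(R',R'^\circ)$ of $x$
and a maximal ideal $\mathfrak m\subset R'$ containing the support of $x$.
It lies above a closed point $y\in Y_i$ with the same completed local ring.
As in Lemma \ref{Lemma:covering}, choose functions $t_1,\dots,t_d$ on $Y_i$ forming a regular system of parameters at $y$,
such that each non-zero $g_{\alpha j}\in\O_{Y_i,y}$ is a unit times a monomial.
The morphism $(t_1,\dots,t_d)\colon U\to\A^d$ is \'etale at $\mathfrak m$.
For a suitable $b\in R'\setminus\mathfrak m$, both properties hold on the locus $b\neq0$, and this locus contains $x$.

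By Proposition \ref{Proposition:local}, each $Y_i^{\ad}$ is a union of affinoid open subsets satisfying $\mathbf P(-,\infty)$.
The quasi-compact space $Y'^{\ad}$ is a finite union of quasi-compact open subsets,
each of which maps over $V$ to one of these affinoids.
Let $M$ be the disjoint union of the finitely many affinoids that occur.
The morphism $Y'^{\ad}\to V$ is a covering by the argument of Example \ref{Example:coverings} (2).
By Example \ref{Example:coverings} (1), so is $M\to V$.
\end{proof}

\end{document}
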